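\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Escape of resonance photons from a thick gas: Doppler core versus Lorentz wings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the transfer of a resonance line, such as Lyman-$\alpha$, through a convex cloud of gas, with the exact partial redistribution of frequencies. The model has two parameters, the optical depth $\tau$ and the Voigt parameter $a$. We find all the limit laws, as $\tau\to\infty$, of the escape point, the escape frequency and the number of scatterings. If $a\tau\gg\log(1/a)$, position and frequency converge to a Brownian motion, and the number of scatterings to a local time. This proves the laws obtained formally by Adams, Harrington and Neufeld. Their double-peaked spectrum holds if and only if $a\tau\gg(\log(1/a))^{3/2}$. If $a\tau=O(\log(1/a))$, the limit is a jump process, which reduces to a Cauchy process when $a\tau\ll(\log(1/a))^{1/2}$.
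\end{abstract}

\maketitle

\section{Introduction}

\subsection{Models of resonant scattering}

The Lyman-$\alpha$ line of hydrogen is one of the main probes of distant galaxies \cite{Dijkstra}. A photon of this line is absorbed and re-emitted a very large number of times before it leaves its galaxy, and each of these events changes its frequency by Doppler effect. The observed line is therefore shaped by transport as much as by emission. The same mechanism imprisons resonance radiation in atomic vapours \cite{Holstein}.

If the frequency is drawn afresh at each scattering (\emph{complete redistribution}), the photon performs a random walk with heavy-tailed steps, and the theory is classical \cite{Holstein,Ivanov,Pereira}. In a dilute gas, however, the frequency is conserved in the frame of the atom, and the photon keeps a memory of it. This is the \emph{partial redistribution} $R_{\rm II}$ of Hummer \cite{Hummer}. After the work of Unno \cite{Unno} and Osterbrock \cite{Osterbrock}, Adams \cite{Adams72,Adams75} argued that at very large optical depth the photon escapes during one long excursion in the wings of the line. Harrington \cite{Harrington} replaced the transfer equation by a Poisson equation in space and frequency, by means of the Eddington and Fokker--Planck approximations. His solution was extended by Neufeld \cite{Neufeld}, and to balls in \cite{DHS,Lao}. It is the standard benchmark for Lyman-$\alpha$ transfer codes. Asymptotic expansions in this regime were developed by Frisch \cite{Frisch} and by Frisch and Bardos \cite{FB}.

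The validity of this solution has so far been assessed by formal arguments and simulations. At moderate optical depth the simulated spectrum is displaced from the predicted one \cite{Ahn}. McClellan, Davis and Arras \cite{MDA} pointed out that the usual treatment of the boundary condition is inconsistent, and computed a correction within the diffusion approximation. Lorinc, Smith, Nebrin and Kasiri \cite{Lorinc} found that the diffusion approximation itself fails near the core of the line, where almost all scatterings occur. To our knowledge, it has not been proved that the exact model converges to Harrington's solution, even for a fixed line profile. Nor has the range of parameters in which it does so been determined. The theorems on diffusion limits \cite{BLP} and fractional diffusion limits \cite{MMM,JKO,BMP} of kinetic equations concern limits in which only the position survives. Here the frequency survives too, and the scattering operator has no spectral gap.

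\medskip

We measure the frequency $x\in\R$ from the centre of the line, in Doppler widths. For $a\in(0,1/2]$ let
\[
G(x)=\frac{e^{-x^2}}{\sqrt\pi},\qquad L_a(\xi)=\frac{a}{\pi(a^2+\xi^2)},\qquad \phi=G*L_a
\]
be the Doppler, Lorentz and Voigt profiles. Directions $n\in S^2$ carry the uniform probability $dn$. The phase function is $p(\mu)=1+\frac\beta2(3\mu^2-1)$ with a fixed $\beta\in[0,1/2]$. This includes isotropic ($\beta=0$) and Rayleigh ($\beta=1/2$) scattering.

Take three independent objects: a frequency $\xi$ in the frame of the atom, with density $L_a$; a velocity $u\in\R^3$, whose coordinates are independent with density $G$; and a pair $(n,n')$ with law $p(n\cdot n')\,dn\,dn'$. The redistribution function $R(x,n;x',n')$ is the joint density of
\begin{equation}\label{pair}
(x,n)=(\xi+u\cdot n,\ n),\qquad (x',n')=(\xi+u\cdot n',\ n').
\end{equation}
It is symmetric, and both marginals equal $\Pi=\phi(x)\,dx\,dn$.

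The gas fills an open convex set $\Omega\subset\R^3$ contained in a slab $\{|y\cdot e|<d\}$, where $|e|=1$. Its opacity is $\tau\phi(x)$. For a source at $y_0\in\Omega$, the transfer equation is
\begin{equation}\label{rte}
n\cdot\nabla_yf+\tau\phi(x)f=\tau\iint R(x,n;x',n')f(y,x',n')\,dx'\,dn'+\phi(x)\,\delta_{y_0},
\end{equation}
with no incoming radiation on $\partial\Omega$.

We work with the photon paths of \eqref{rte}. Let $Z_k=(x_k,n_k)$, $k\ge0$, be the stationary reversible Markov chain whose consecutive states have the law \eqref{pair}. Let $\theta_k$ be standard exponential variables, independent of each other and of the chain, and set
\[
y_{k+1}=y_k+\theta_k\,\ell(x_k)\,n_k,\qquad \ell(x)=\frac1{\tau\phi(x)}.
\]
The number of scatterings is $N=\min\{k:y_{k+1}\notin\Omega\}$. The escape frequency is $X=x_N$, and the escape point $Y$ is the point where $[y_N,y_{N+1}]$ meets $\partial\Omega$. We write $S$ for the length of the path inside $\Omega$, that is, the trapping time. The law of $(Y,X)$ is the outgoing flux of the solution of \eqref{rte} given by the Neumann series.

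The rest of this section describes the results and then states them. Section \ref{sec:wing} proves Theorem \ref{thm1} and its corollary, and Section \ref{sec:core} proves Theorem \ref{thm2} and its corollary.

\subsection{Asymptotic regimes of the model}

The Voigt profile is close to $G(x)$ in the \emph{core} $|x|\le q$, and to $a/(\pi x^2)$ in the \emph{wings} $|x|>q$. We define $q>1$, together with two other numbers $h$ and $\eta$, by
\[
h=G(q)=\frac a{\pi q^2},\qquad \eta=\frac1{\tau h}=\frac{\pi q^2}{a\tau}.
\]
Then $q^2\asymp\log(1/a)$, and $q^2\sim\log(1/a)$ as $a\to0$. The number $\eta$ is the mean free path at the beginning of the wings. Two mechanisms of escape compete.

\begin{itemize}
\item \emph{Diffusion in the wings.} There the frequency performs a random walk, and the flights are short if $\eta\ll1$. For a source at the centre of the slab $\{|y\cdot e|<1\}$, Harrington's solution predicts $\E N\approx0.909\,\tau$ and the spectrum
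\begin{equation}\label{HN}
\frac{\pi}{\sqrt6}\,\frac{x^2}{a\tau}\,\frac1{\cosh\big((\pi^4/54)^{1/2}\,x^3/(a\tau)\big)}.
\end{equation}
\item \emph{Long flights from the core.} There a flight longer than $r$ has probability close to $1/(r\tau\sqrt{\log\tau})$, and such flights add up to a Cauchy process.
\end{itemize}

We show that there are four ranges as $\tau\to\infty$, and we also find the limits on the three borders.
\[
\begin{array}{c|c|c|c}
\text{range}&\text{motion}&\text{order of }N&\text{escape frequency}\\ \hline
a\tau\ll q&\text{Cauchy process}&\tau\sqrt{\log\tau}&X^2=\log\tau+O(1)\\
q\ll a\tau\ll q^2&\text{one flight}&q^2/a&|X|=q+O(1)\\
q^2\ll a\tau\ll q^3&\text{Brownian motion}&\tau&|X|-q\asymp a\tau/q^2\\
q^3\ll a\tau&\text{Brownian motion}&\tau&|X|\asymp(a\tau)^{1/3}
\end{array}
\]
In particular the usual condition $a\tau\gg1$ does not imply \eqref{HN} uniformly in $a$. The law for $N$ also holds in a wider range than the law for $X$. In the third range one has to replace $|x|^3$ by $|x|^3-q^3$ in the hyperbolic cosine. This shift is formally contained in Harrington's variable $\int dx/\phi$ if the full Voigt profile is kept in it, as is done numerically in \cite{Lorinc}. It has the direction of the displacement seen in \cite{Ahn}. Our results are limit theorems without rates, and we do not treat dust, recoil or bulk motion.

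\subsection{Rigorous statements}

All limits are taken along a sequence of pairs $(a,\tau)$ with $\tau\to\infty$, while $\Omega$, $y_0$ and $\beta$ are fixed. The parameter $a$ may be constant. The \emph{centred slab} and the \emph{centred ball} are the cases $y_0=0$ with $\Omega=\{|y\cdot e|<1\}$ and $\Omega=\{|y|<1\}$. Put
\[
\gamma=\sqrt{2/3},\qquad c_0=\frac{\gamma\pi}3,\qquad \sigma(x)=c_0\,\frac{(|x|^3-q^3)_+}{a\tau}.
\]
Let $(B,W)$ be a standard Brownian motion in $\R^3\times\R$, and $T$ the exit time of $y_0+B$ from $\Omega$. Let $\Lambda$ be the local time of $W$ at $0$, normalized so that $|W|-\Lambda$ is a martingale.

\begin{theorem}\label{thm1}
Assume that $a\tau/\log(1/a)\to\infty$, that is, $\eta\to0$. Then
\[
\Big(Y,\ \sgn(X)\,\sigma(X),\ \frac N\tau\Big)\longrightarrow\Big(y_0+B_T,\ W_T,\ \frac{\Lambda_T}\gamma\Big)
\]
in law, and all moments of $N/\tau$ converge.
\end{theorem}

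\begin{corollary}\label{cor1}
\textup{(i)} If $\eta\to0$, then $\E N/\tau\to\E|W_T|/\gamma$. For the centred slab, $W_T$ has density $1/(2\cosh(\pi s/2))$, and the limit is $0.909\ldots$. For the centred ball, it has density $\pi/(4\cosh^2(\pi s/2))$, and the limit is $\sqrt6\,(\log2)/\pi$.

\textup{(ii)} The convergence in law $c_0X^3/(a\tau)\to W_T$, which is \eqref{HN} for the centred slab, holds if and only if
\[
\frac{a\tau}{(\log(1/a))^{3/2}}\longrightarrow\infty.
\]

\textup{(iii)} Under the condition in \textup{(ii)}, $S/(a\tau)^{1/3}\to(4\pi)^{-1/3}\int_0^T|W_t|^{-2/3}\,dt$ in law.
\end{corollary}

If $\eta$ does not tend to $0$, then along a subsequence
\begin{equation}\label{regime}
\eta\to\eta_*\in(0,\infty],\qquad \frac m{\tau\sqrt{\log\tau}}\to\alpha\in[0,1],\qquad\text{where}\quad \frac1m=\frac1{\tau\sqrt{\log\tau}}+h.
\end{equation}
Then $mh\to1-\alpha$, and $\alpha>0$ forces $\eta_*=\infty$.

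To describe the limit, we use the \emph{wing walk} $(z_j,n_j)$ on $\R\times S^2$. Its new direction has law $p(n_j\cdot n')\,dn'$, and $z_{j+1}=z_j+u_j\cdot(n_{j+1}-n_j)$, where the $u_j$ are independent copies of $u$. The increments of $z_j$ are independent and symmetric. We denote one of them by $\Delta_*$.

Consider a Poisson process of \emph{trips}, indexed by a time $t>0$. A trip is a finite sequence of labelled flights, and is of one of two kinds.
\begin{itemize}
\item Core trips have intensity $\alpha\,dt\,ds\,dn$, with $s>0$. Such a trip is one flight $\theta n/s$, with label $-s$.
\item Wing trips have intensity $2(1-\alpha)\PP(\Delta_*>z)\,dt\,dz\,dn$, with $z>0$. The wing walk starts from $(z,n)$. Until $z_j\le0$ for the first time, it produces the flights $\eta_*\theta_jn_j$, with labels $z_j$. If $\eta_*=\infty$, the first flight is a half-line.
\end{itemize}
Here $\theta$ and the $\theta_j$ are independent standard exponential variables. We concatenate the flights in the order of time, starting from $y_0$. The core flights are summed symmetrically. Their L\'evy measure is $\alpha r^{-2}dr\,dn$, so they form the isotropic Cauchy process with exponent $k\mapsto\alpha\pi|k|/4$. Let $T_*$ and $\Theta_*$ be the time and the label of the first flight that leaves $\Omega$, and $Y_*$ the point where it crosses $\partial\Omega$. In the original model we use the labels
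\[
\Theta(x)=-\tau G(x)\quad\text{if }|x|\le q,\qquad \Theta(x)=|x|-q\quad\text{if }|x|>q.
\]

\begin{theorem}\label{thm2}
Assume \eqref{regime}. Then $(Y,\Theta(X),N/m)\to(Y_*,\Theta_*,T_*)$ in law, and all moments of $N/m$ converge. Moreover $X^2/\log\tau\to1$ in probability.
\end{theorem}

\begin{corollary}\label{cor2}
\textup{(i)} If $a\tau/q\to0$, then $N/(\tau\sqrt{\log\tau})$ converges in law to the exit time from $\Omega$ of the Cauchy process with exponent $\pi|k|/4$. One has $\E N\sim\frac4\pi\tau\sqrt{\log\tau}$ for the centred slab, and $\E N\sim\frac2\pi\tau\sqrt{\log\tau}$ for the centred ball.

\textup{(ii)} If $a\tau/q\to\infty$ and $a\tau/q^2\to0$, then $hN$ converges to an exponential law with rate $\E|\Delta_*|$, and $|X|-q$ to the law with density $2\PP(\Delta_*>z)/\E|\Delta_*|$ on $(0,\infty)$. For isotropic scattering,
\[
\E N\sim\frac{3\pi^{3/2}}4\,\frac{\log(1/a)}a,
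\]
independently of $\tau$ and $\Omega$.
\end{corollary}

The main tool is a Poincar\'e inequality that is uniform in $a$. It comes from comparing the scattering operator with a rank-one operator in the Gaussian core, and with a random walk in the Cauchy wings. It allows us to average over the core without making any diffusion approximation there.

\section{Proof of Theorem \ref{thm1} and of Corollary \ref{cor1}}\label{sec:wing}

The constants $c,C>0$, and those implied by $O$ and $\asymp$, do not depend on $a$, $\tau$ or $x$. We write $z=|x|-q$. Subsections \ref{sub:op} and \ref{sub:tail} make no assumption on $\eta$, and are used again in Section \ref{sec:core}.

\subsection{The scattering operator}\label{sub:op}

Let $P$ be the transition operator of $(Z_k)$. The function $\phi$ is even and decreasing on $[0,\infty)$, being the convolution of two such functions.

Condition \eqref{pair} on $(x,n)$, and put $v=u\cdot n=x-\xi$, $\mu=n\cdot n'$ and $\Delta=x'-x$. Then $v$ has density $L_a(x-v)G(v)/\phi(x)$, the variable $\mu$ has density $p/2$ on $[-1,1]$, and
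\begin{equation}\label{step}
x'=x-(1-\mu)v+\sqrt{1-\mu^2}\,w=\mu x+(1-\mu)\xi+\sqrt{1-\mu^2}\,w,
\end{equation}
where $w$ has density $G$. The variables $v,\mu,w$ and the uniform azimuth of $n'$ around $n$ are independent. We write $\E_x$ and $\PP_x$ for this conditional law.

\begin{lemma}\label{lem:kernel}
\textup{(a)} $\phi\asymp G$ for $|x|\le q$, and $\phi\asymp a/x^2$ for $|x|\ge q$. For $|x|\ge2$,
\[
\phi(x)=G(x)+\frac a{\pi x^2}\big(1+O(x^{-2})\big).
\]

\textup{(b)} For all $x$, the density of $x'$ is bounded by $C$. For all $j\ge1$ and $r>0$,
\[
\E_x(|x'|-|x|)_+^j\le C_j,\qquad \PP_x(|\xi|>r)\le\frac{C_r\,a}{(1+x^2)G(x)}.
\]

\textup{(c)} For $z\ge1$, one has $\phi(x)=\frac a{\pi x^2}(1+O(x^{-2}))$ and
\[
\E_x\Delta=-\frac1x+O(x^{-2}),\quad \E_x\Delta^2=1+O(x^{-2}),\quad \E_x[\mu\Delta]=O(1/|x|),\quad \E_x|\Delta|^j\le C_j.
\]

\textup{(d)} If $a\to0$ and $z$ stays in a compact subset of $(0,\infty)$, then $\phi(x)/h\to1$, and the law of $v$ tends to $G(v)\,dv$ in total variation, uniformly in $z$.
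\end{lemma}

\begin{proof}
By symmetry, $\phi(x)=G(x)\int L_a(\xi)e^{-\xi^2}\cosh(2x\xi)\,d\xi\ge cG(x)$. Restricting the convolution to $|\xi-x|\le1$ gives $\phi\ge ca/(1+x^2)$.

Let $|x|\ge2$. For $|\xi|\le1/|x|$ we have $e^{-\xi^2}\cosh(2x\xi)=1+O(x^2\xi^2)$, and the other values of $\xi$ have $L_a$-mass $O(a|x|)$. So the region $|\xi|\le1/|x|$ contributes
\begin{equation}\label{res}
G(x)\big(1+O(a|x|)\big)=G(x)+O(ax^{-4})
\end{equation}
to $\phi(x)$. For the remaining region we claim that
\begin{equation}\label{nonres}
\int(1+|v|)^j\,\Big|\frac{\pi x^2}aL_a(x-v)\one_{|x-v|>1/|x|}-1-\frac{2v}x\Big|\,G(v)\,dv\le\frac{C_j}{x^2}.
\end{equation}
For $|v|\le|x|/2$ this follows from $x^2/(a^2+(x-v)^2)=1+2v/x+O((1+v^2)/x^2)$. For $|v|>|x|/2$ the first term in the absolute value is at most $x^4$, and we use the Gaussian tail. These estimates give (a), because $x^2G(x)$ decreases on $[1,\infty)$ and equals $a/\pi$ at $q$.

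For $z\ge1$ we have $G(x)=he^{q^2-x^2}\le ae^{-|x|}$. So the region $|\xi|\le1/|x|$ changes $\pi x^2\phi/a$ and each moment of $v$ by $O(x^{-2})$ only. By \eqref{nonres}, all moments of $v$ are bounded, $\E_xv=1/x+O(x^{-2})$ and $\E_xv^2=1/2+O(x^{-2})$. With \eqref{step} and $\E\mu=0$, this gives (c). Part (d) follows from \eqref{res} and \eqref{nonres}, since $q\to\infty$ and $G(x)/h\le e^{-2qz}$.

We turn to (b). The bound on the density follows from \eqref{step} and $\E(1-\mu^2)^{-1/2}\le C$. For $x\ge0$,
\[
|x'|\le x+2v_-+2(v-x)_++|w|.
\]
If $x\ge1$, then $L_a(x-v)\le C\phi(x)$ for $v<0$, and $(v-x)^jG(v)\le C_jG(x)\le C_j\phi(x)$ for $v>x$. If $x\le1$, then $|v|^jG(v)\le C_j\phi(x)$ for all $v$. The moment bound follows. Finally, $\int_{|\xi|>r}L_a(\xi)G(x-\xi)\,d\xi\le C_ra/(1+x^2)$.
\end{proof}

By (c), $\PP_x(|x'|\le q+1)\le C_j(1+z_+)^{-j}$ for every $j$. Reversibility therefore gives, for every function $f(x)\ge0$,
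\begin{equation}\label{rev}
\int_{z\le1}(Pf)\,\phi\,dx\le C_j\int f\,\phi\,(1+z_+)^{-j}\,dx.
\end{equation}

From now on, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Pi)$, and $\D(F)=\langle F,(I-P)F\rangle$. We write $F=F_0+F_\perp$, where $F_0(x)=\int F\,dn$, and we put $\bar F=\int F_0\,G\,dx$.

\begin{proposition}\label{prop:poincare}
The operator $P$ is self-adjoint and nonnegative, and it preserves the decomposition $F=F_0+F_\perp$. One has $\|PF_\perp\|\le2^{-1/2}\|F_\perp\|$. For all $M\ge1$,
\begin{equation}\label{poincare}
\|F_\perp\|^2\le C\,\D(F),\qquad \int_{z\le M}(F_0-\bar F)^2\phi\,dx\le CM^2\,\D(F).
\end{equation}
\end{proposition}

\begin{proof}
The kernel $p(n\cdot n')=1+\frac{3\beta}2(n\otimes n-\frac13I):(n'\otimes n'-\frac13I)$ is positive semidefinite. Conditioning \eqref{pair} on $(\xi,u)$ shows that $P\ge0$.

Let $H$ be a spherical harmonic of degree $l$, and $\mathcal L_l$ the Legendre polynomial. Averaging over the azimuth gives $P(fH)(x,n)=H(n)\,\E_x[\mathcal L_l(\mu)f(x')]$. For $l\ge1$ we have $\E\mathcal L_l(\mu)^2\le\frac3{2(2l+1)}\le\frac12$. The Cauchy--Schwarz inequality now gives the bound on $PF_\perp$, and hence the first inequality in \eqref{poincare}.

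Given $\xi$ and $\mu$, the variables $u\cdot n$ and $u\cdot n'$ are jointly Gaussian with correlation $\mu$. Expanding $F_0(\xi+\cdot)$ in Hermite polynomials, we obtain
\[
\D(F)\ge\D(F_0)\ge\frac{\E(1-|\mu|)}2\iint\big(F_0(x)-F_0(x')\big)^2Q(x,x')\,dx\,dx',
\]
where $Q(x,x')=\int L_a(\xi)G(x-\xi)G(x'-\xi)\,d\xi$. The two arguments used to bound $\phi$ from below give
\[
Q(x,x')\ge c\,G(x)G(x')\quad\text{everywhere},\qquad Q(x,x')\ge\frac{ca}{1+x^2}\quad\text{if }|x-x'|\le2.
\]
The first bound yields $\int(F_0-\bar F)^2G\le C\D(F)$. This controls the region $|x|\le q$.

For $j\ge0$, let $I_j=[q+j-1,q+j]$, $w_j=a/(q+j)^2$ and $d_j=\|F_0-\bar F\|_{L^2(I_j,dx)}$. Since $G\ge w_0/\pi$ on $I_0$, we have $w_0d_0^2\le C\D(F)$. The triangle inequality in $L^2(I_j\times I_{j-1})$ and the second bound on $Q$ give $\sum_{j\ge1}w_j(d_j-d_{j-1})^2\le C\D(F)$. The sequence $w_j$ decreases, so $w_jd_j^2\le C(j+1)\D(F)$. As $\phi\le Cw_j$ on $I_j$ for $j\ge1$, it remains to sum over $j\le M+1$. Negative $x$ are treated in the same way.
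\end{proof}

The next lemma follows from the variance bound of Kipnis and Varadhan \cite{KV} and the martingale decomposition of Gordin and Lif\v sic \cite{GL}. We include the short proof.

\begin{lemma}\label{lem:sums}
\textup{(a)} If $f\in L^2(\Pi)$ vanishes for $z>M$, where $M\ge1$, then
\[
\E\Big|\sum_{i<k}f(Z_i)-k\,\Pi(f)\Big|\le CM\sqrt k\,\|f\|+Ck\,|\Pi(f)|\,\frac a{q+M}.
\]

\textup{(b)} If $f\in L^2(\Pi)$ and $f_0=0$, then $\E\max_{j\le k}|\sum_{i<j}f(Z_i)|^2\le Ck\|f\|^2$. The same holds with $\theta_if(Z_i)$ in place of $f(Z_i)$.
\end{lemma}

\begin{proof}
(a) Let $J=\{z\le M\}$ and $\tilde f=f-\Pi(f)\one_J/\Pi(J)$. This function has mean zero, vanishes outside $J$, and satisfies $\|\tilde f\|\le\|f\|$. By \eqref{poincare}, for every $F$,
\[
\langle\tilde f,F\rangle=\langle\tilde f,F-\bar F\rangle\le CM\|f\|\,\D(F)^{1/2}.
\]
Take $F=\sum_{i<k}P^i\tilde f$. Since $P\ge0$, we have $\D(F)=\langle F,\tilde f-P^k\tilde f\rangle\le\langle F,\tilde f\rangle$. Hence
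\[
\E\Big(\sum_{i<k}\tilde f(Z_i)\Big)^2\le2k\langle\tilde f,F\rangle\le CkM^2\|f\|^2.
\]
We conclude with $\E|\one_J(Z_i)/\Pi(J)-1|=2\Pi(J^c)\le Ca/(q+M)$.

(b) The function $F=\sum_{i\ge0}P^if$ satisfies $\|F\|\le C\|f\|$, and
\[
\sum_{i<j}f(Z_i)=F(Z_0)-F(Z_j)+\sum_{i<j}\big(F(Z_{i+1})-PF(Z_i)\big).
\]
Use Doob's inequality for the last sum, and $\max_{j\le k}F(Z_j)^2\le\sum_{j\le k}F(Z_j)^2$ for the other terms. Finally, $\sum_{i<j}(\theta_i-1)f(Z_i)$ is a martingale, with variance $j\|f\|^2$.
\end{proof}

The moments of $N$ are controlled by the following estimate, which is proved in Subsection \ref{sub:tail}.

\begin{lemma}\label{lem:tail}
Let $V=\min(\ell^2,1)$ and $M\ge1$, and assume that $M^2V(q+M)\le C_1$. Put $\lambda=\int_{z\le M}V\phi\,dx$. Then $\PP(N\ge k)\le Ce^{-c\lambda k}$ for all $k$, where $c$ and $C$ depend only on $C_1$ and $d$.
\end{lemma}

\subsection{Estimates for one step}

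Until the end of Subsection \ref{sub:concl1} we assume that $\eta\to0$, so that $a\tau\to\infty$. We often use the identity $\tau\phi\ell=1$. By Lemma \ref{lem:kernel}(a),
\begin{equation}\label{ell}
\ell\le C\eta(1+z_+)^2,\qquad \sigma\le C\ell z_+,\qquad \int_{|x|\le q}\ell\,dx\le C\eta.
\end{equation}
Given $(x,n)$, let $\theta$ be an independent standard exponential variable, and consider the increment
\[
U=\big(\theta\,\ell(x')\,n',\ \sigma(x')-\sigma(x)\big)\in\R^3\times\R.
\]
Its mean has the form $(\kappa(x)n,\,g(x))$, with $\kappa(x)=\E_x[\mu\,\ell(x')]$ and $g=P\sigma-\sigma$.

\begin{lemma}\label{lem:step}
\textup{(a)} For $z\ge1$ one has $\E_x|U|^4\le C\ell^4$, $|\kappa|\le C\ell/z$ and $|g|\le C\ell/z^2$. The covariance matrix of $U$ is
\[
\gamma^2\ell^2I_4+\frac{2\beta}5\,\ell^2\begin{pmatrix}n\otimes n-\frac13I_3&0\\0&0\end{pmatrix}+O(\ell^2/z).
\]

\textup{(b)} For $z\le1$ one has $|g|\le C\eta$. Moreover,
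\[
\tau\int_{z\le1}|g|\,\phi\,dx\le C,\qquad \tau\int_{z\le1}\E_x|U|^j\,\phi\,dx\le C\eta^{j-1}\quad(j=2,4).
\]

\textup{(c)} $\tau\int g\,\phi\,dx=\gamma$.
\end{lemma}

\begin{proof}
(a) By symmetry take $x>0$. We have $|U|\le C\ell(x)(1+\theta)(1+|\Delta|)^3$, which bounds all moments and settles the case $z\le2$. Let $z\ge2$. The event $|\Delta|>z/2$ has probability $O(z^{-j})$ for every $j$. On its complement, $\ell(x')=\pi(x'^2+O(1))/(a\tau)$ and
\[
\sigma(x')-\sigma(x)=\frac{\gamma\pi}{a\tau}\Big(x^2\Delta+x\Delta^2+\frac{\Delta^3}3\Big).
\]
By Lemma \ref{lem:kernel}(c), the means of $x^2\Delta$ and $x\Delta^2$ cancel up to $O(1)$. Thus $|g|\le C/(a\tau)+C\ell/z^2\le C\ell/z^2$. The same expansions give
\begin{equation}\label{U}
U=\ell(x)\,(\theta n',\ \gamma\Delta)+U',\qquad \E_x|U'|^2\le C\ell^2/z^2.
\end{equation}
Given $n$, the vector $n'$ has mean $0$ and second moment $\frac13I_3+\frac\beta5(n\otimes n-\frac13I_3)$. Also $\E\theta^2=2$, and the mean of $n'\Delta$ is $n\,\E_x[\mu\Delta]=O(1/x)$. The remaining claims follow.

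(b) The first bound follows from \eqref{ell} and Lemma \ref{lem:kernel}(b). For the two others, apply \eqref{rev}, with a large exponent, to $f=\sigma$ and to $f=(\ell+\sigma)^j$. Then use \eqref{ell} and $\tau\phi\ell=1$.

(c) Here $a$ and $\tau$ are fixed. By (a) and (b), $g\phi$ is integrable. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_r(x)=\chi(|x|/r)$. By reversibility,
\[
\tau\int g\chi_r\,\phi\,dx=-\frac12\int\tau\phi(x)\,\E_x\big[(\sigma(x')-\sigma(x))(\chi_r(x')-\chi_r(x))\big]\,dx.
\]
Let $r\to\infty$. For $r/2\le|x|\le3r$, the integrand on the right is $\gamma r^{-1}\chi'(|x|/r)+O(r^{-2})$, by \eqref{U} and Taylor's formula. For other $x$, the increment of $\chi_r$ vanishes unless $|x'|-|x|\ge r/2$ or $|x|\ge 3r$ and $|\Delta|\ge|x|/3$. By Lemma \ref{lem:kernel}(b) and (c), these $x$ contribute $o(1)$. The right side therefore tends to $-\frac12\cdot2\gamma\int_0^\infty\chi'=\gamma$.
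\end{proof}

Almost all scatterings occur in the core, but the drift $g$ is concentrated near $|x|=q$. The next lemma links the two.

\begin{lemma}\label{lem:drift}
For every $K>0$, $\ \max_{j\le K\tau}\big|\sum_{k<j}g(x_k)-\gamma j/\tau\big|\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $M\ge1$. By Lemma \ref{lem:step} and \eqref{ell},
\[
\tau\Pi(|g|)\le C,\qquad \tau\Pi(|g|\one_{z>M})\le C/M,\qquad \sup_{z\le M}|g|\le C_M\eta.
\]
Hence $\tau\|g\one_{z\le M}\|^2\to0$. Apply Lemma \ref{lem:sums}(a) to $g_\pm\one_{z\le M}$, and bound the rest of $g_\pm$ in $L^1$. For $j\le K\tau$ we obtain
\[
\E\Big|\sum_{k<j}g_\pm(x_k)-j\,\Pi(g_\pm)\Big|\le\frac{CK}M+o(1).
\]
As $M$ is arbitrary, the left side tends to $0$. The sums are monotone in $j$ and $\tau\Pi(g_\pm)$ is bounded, so the convergence in probability is uniform in $j\le K\tau$. Lemma \ref{lem:step}(c) concludes the proof.
\end{proof}

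\subsection{Conclusion of the proof of Theorem \ref{thm1}}\label{sub:concl1}

For $K>0$, define $r_K>q$ by $\sigma(r_K)=K$, and put $\delta=r_K^2/(a\tau)$. For fixed $K$,
\begin{equation}\label{delta}
\delta\le C_K\big(\eta+(a\tau)^{-1/3}\big)\to0,\qquad r_K-q\asymp K/\delta,\qquad \ell\le C\delta\ \text{ on }[-r_K,r_K].
\end{equation}
Also $\Pi(|x|>r_K)\le Ca/r_K\to0$. In particular $\sigma(x_0)$ and $\ell(x_0)$ tend to $0$ in probability.

Fix $K$, and let $\rho$ be the minimum of $\lfloor K\tau\rfloor$ and of the first $k$ with $|x_k|>r_K$. Below, $o(1)$ denotes terms that tend to $0$ in probability, uniformly in $j\le\rho$.

\smallskip
\emph{Martingale decomposition.} Let $\mathcal F_k$ be generated by $(Z_i,\theta_i)_{i\le k}$, and define
\[
U_k=\big(y_{k+2}-y_{k+1},\ \sigma(x_{k+1})-\sigma(x_k)\big),\qquad \M_j=\sum_{k<j}\big(U_k-\E[U_k\mid\mathcal F_k]\big),\qquad A_j=\gamma^2\sum_{k<j}\ell(x_k)^2.
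\]
We write $\M=(\M^y,\M^\sigma)$. In a sum over $k<\rho$ we may insert the factor $\one_{|x_k|\le r_K}$, and then use stationarity over $k<K\tau$. Lemma \ref{lem:step} and \eqref{delta} give
\[
\tau\int_{|x|\le r_K}\kappa^2\phi\le C\delta,\qquad \tau\int_{|x|\le r_K}\big(\E_x|U|^4+\ell^4\big)\phi\le C_K\delta^2,\qquad \tau\int_{q+1\le|x|\le r_K}\frac{\ell^2}z\,\phi\le C_K\delta\log\frac1\delta.
\]
By the first bound and Lemma \ref{lem:sums}(b), $\sum_{k<j}\kappa(x_k)n_k=o(1)$. Together with Lemma \ref{lem:drift}, this gives
\begin{equation}\label{decomp}
y_{j+1}=y_0+\M^y_j+o(1),\qquad \sigma(x_j)=\M^\sigma_j+\frac{\gamma j}\tau+o(1).
\end{equation}
Next, the predictable bracket satisfies
\begin{equation}\label{bracket}
\langle\M\rangle_j=A_jI_4+o(1).
\end{equation}
Indeed, the steps with $z\le1$ contribute $O(K\eta)$ in mean to both sides, by Lemma \ref{lem:step}(b) and \eqref{ell}. For the other steps we use Lemma \ref{lem:step}(a). The anisotropic term has zero spherical mean, so it is negligible by the second bound and Lemma \ref{lem:sums}(b). The remainder is negligible by the third bound. The second bound also gives $\E\sum_{k<\rho}|\M_{k+1}-\M_k|^4\to0$.

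\smallskip
\emph{Reflection.} We claim that
\begin{equation}\label{reflect}
\frac{\gamma j}\tau=\max_{k\le j}(-\M^\sigma_k)+o(1).
\end{equation}
The inequality $\ge$ follows from \eqref{decomp} and $\sigma\ge0$. For the converse, fix $\eps>0$. By stationarity, the number of $k\le K\tau$ with $\sigma(x_k)>\eps$ is $o(\tau)$ in probability. With high probability $\sigma(x_0)\le\eps$, so there is a last $i\le j$ with $\sigma(x_i)\le\eps$, and $(j-i)/\tau=o(1)$. By \eqref{decomp}, $\gamma j/\tau\le\eps-\M^\sigma_i+o(1)$. This proves \eqref{reflect}.

\smallskip
\emph{Convergence of the path.} We use the martingale central limit theorem \cite[Chapter VIII, \S3]{JS} in the following form. Suppose that square integrable martingales start from $0$, that their predictable brackets converge in probability to $tI$ for each $t$, and that the expected sum of the fourth powers of their jumps on $[0,t]$ tends to $0$. Then they converge in law, locally uniformly, to a standard Brownian motion.

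Modify $\M$ after time $\rho$ by giving it independent Gaussian increments with covariance $\delta^2I_4$, and modify $A$ by giving it increments $\delta^2$. As $A$ is predictable, $k(t)=\max\{j:A_j\le t\}$ is a stopping time. Moreover $|A_{k(t)}-t|\le C\delta^2$. By \eqref{bracket} and the bound on fourth moments, $\M_{k(t)}$ converges to a standard Brownian motion $(B,\widetilde W)$.

If $\rho\le k(t)$, then $\sigma(x_\rho)>K$ or $\rho=\lfloor K\tau\rfloor$. In both cases, \eqref{decomp} and \eqref{reflect} imply $\max_{j\le k(t)}|\M^\sigma_j|\ge K/2-o(1)$. Hence
\[
\limsup\PP(\rho\le k(t))\le\PP\Big(\max_{s\le t}|\widetilde W_s|\ge K/2\Big),
\]
which is small for large $K$. We can therefore remove the modification.

By L\'evy's theorem, the pair $(\widetilde W+\max_{[0,\cdot]}(-\widetilde W),\ \max_{[0,\cdot]}(-\widetilde W))$ has the law of $(|W|,\Lambda)$. With $k(t)$ now defined by the original clock $A$, we conclude that
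\begin{equation}\label{fclt}
\Big(y_{k(t)+1},\ \sigma(x_{k(t)}),\ \frac{\gamma k(t)}\tau\Big)\longrightarrow\big(y_0+B_t,\ |W_t|,\ \Lambda_t\big)
\end{equation}
in law, locally uniformly in $t$.

\smallskip
\emph{The escape.} The first component on the left of \eqref{fclt} leaves $\Omega$ at time $A_N$, and $k(A_N)=N$. Since $\Omega$ is convex, $y_0+B$ almost surely leaves $\overline\Omega$ immediately after $T$. The exit time is thus almost surely a continuous functional at the limit path. Hence, jointly with \eqref{fclt},
\[
\big(A_N,\ y_{N+1},\ \sigma(X),\ \gamma N/\tau\big)\to\big(T,\ y_0+B_T,\ |W_T|,\ \Lambda_T\big).
\]
The limit path is continuous, so the length of the last flight tends to $0$, and $Y-y_{N+1}\to0$. Changing all the $x_k$ into $-x_k$ preserves the law of the chain and does not change the positions. So the sign of $X$ is uniform and independent of $(Y,|X|,N)$. The sign of $W_T$ has the same property in the limit. This proves the convergence in law.

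Finally, take $K=1$ and $M=r_1-q$ in Lemma \ref{lem:tail}. Its hypothesis holds by \eqref{delta}, and $\lambda\ge\tau^{-1}\int_q^{r_1}\ell\,dx\ge c/\tau$. Hence $N/\tau$ has uniform exponential tails, and its moments converge. \qed

\subsection{Proof of Corollary \ref{cor1}}

(i) Since $\E T<\infty$, we have $\E\Lambda_T=\E|W_T|$. Also $\E e^{ikW_T}=\E e^{-k^2T/2}$. This equals $1/\cosh k$ for the centred slab and $k/\sinh k$ for the centred ball. Fourier inversion gives the two densities. Their first absolute moments are $8\pi^{-2}\sum_{j\ge0}(-1)^j(2j+1)^{-2}$ and $(2/\pi)\log2$.

(ii) The condition means that $q^3/(a\tau)\to0$, and it implies $\eta\to0$. The variables $c_0X^3/(a\tau)$ and $\sgn(X)\sigma(X)$ differ by at most $c_0q^3/(a\tau)$, so the condition is sufficient.

Suppose now that $q^3/(a\tau)\ge c$ along a subsequence. After a further extraction, either $\eta\to0$ or \eqref{regime} holds. In the first case, Theorem \ref{thm1} shows that $|X|>q$ with probability tending to one. Then $|X|^3/(a\tau)\ge c$, whereas $W_T$ charges every neighbourhood of $0$.

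In the second case we use Theorem \ref{thm2}, whose proof does not rely on this corollary. Distinguishing between $a\le\tau^{-2}$ and $a>\tau^{-2}$, we see that for large $\tau$
\begin{equation}\label{atau}
a\tau\le C\eta^{-1}\log\tau+\tau^{-1}.
\end{equation}
Since $X^2/\log\tau\to1$, it follows that $|X|^3/(a\tau)\to\infty$ in probability.

(iii) Up to a part of the last flight, $S=\sum_{k\le N}\theta_k\ell(x_k)$. The stopped martingale $\sum_{k\le N}(\theta_k-1)\ell(x_k)$ has the tight bracket $A_{N+1}/\gamma^2$, so it is tight. We may therefore replace $S$ by
\[
\sum_{k\le N}\ell(x_k)=\int_0^{A_{N+1}}\frac{dt}{\gamma^2\,\ell(x_{k(t)})}.
\]
The terms with $k\le K\tau$ and $\sigma(x_k)\le2\eps$ have total mean at most $CKr_{2\eps}$, which is eventually at most $CK\eps^{1/3}(a\tau)^{1/3}$. On the set $\sigma\ge\eps$ we have, uniformly,
\[
\ell=(1+o(1))\,\pi\,(a\tau)^{-1/3}(\sigma/c_0)^{2/3}.
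\]
Insert a continuous cut-off in $\sigma$ between $\eps$ and $2\eps$, and apply \eqref{fclt}. Then let $\eps\to0$ and $K\to\infty$. The constant obtained is $c_0^{2/3}/(\gamma^2\pi)=(4\pi)^{-1/3}$. \qed

\subsection{Proof of Lemma \ref{lem:tail}}\label{sub:tail}

Put $V_e(x,n)=(n\cdot e)^2V(x)\in[0,1]$ and $\D_e(F)=\D(F)+\langle F,V_eF\rangle$. We first show that
\begin{equation}\label{bottom}
\lambda\|F\|^2\le C\,\D_e(F).
\end{equation}
Let $J=\{z\le M\}$. As $V$ is nondecreasing in $|x|$, we have $\lambda\le\sup_JV\le C_1/M^2$, and $V\ge\lambda$ outside $J$. By \eqref{poincare}, $\|F_\perp\|^2\le C\D_e(F)$. Therefore
\[
\frac13\int VF_0^2\phi=\langle F_0,V_eF_0\rangle\le2\langle F,V_eF\rangle+2\|F_\perp\|^2\le C\D_e(F).
\]
Using \eqref{poincare} twice more, we get
\[
\lambda\bar F^2\le2\int_JVF_0^2\phi+\frac{2C_1}{M^2}\int_J(F_0-\bar F)^2\phi\le C\D_e(F),
\]
\[
\lambda\int_JF_0^2\phi\le2\lambda\bar F^2+2\lambda\int_J(F_0-\bar F)^2\phi\le C\D_e(F).
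\]
Finally $\lambda\int_{J^c}F_0^2\phi\le\int VF_0^2\phi$. This proves \eqref{bottom}.

Now condition on the whole chain $(Z_i)$. The variables $(y_{i+1}-y_i)\cdot e$ are then independent and log-concave, with variances at least $V_e(Z_i)$. Cut $\{0,\dots,k-1\}$ greedily into consecutive blocks on which $\sum V_e(Z_i)\in[64d^2,64d^2+1)$. There are at least $(64d^2+1)^{-1}\sum_{i<k}V_e(Z_i)-1$ complete blocks.

The displacement along $e$ during a block is log-concave, with standard deviation at least $8d$. A log-concave density on $\R$ is bounded by the inverse of its standard deviation \cite[Lemma 5.5]{LV}. So this displacement lies in $(-2d,2d)$ with probability at most $1/2$. On $\{N\ge k\}$, this must happen for every block. Hence, with $c_1=(\log2)/(64d^2+1)$ and $\omega=e^{-c_1V_e/2}$,
\[
\PP(N\ge k)\le2\,\E\prod_{i<k}\omega(Z_i)^2=2\,\langle\omega,(\omega P\omega)^{k-1}\omega\rangle.
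\]
The operator $\omega P\omega$ is self-adjoint and nonnegative. By \eqref{bottom} and $\omega\ge c$,
\[
\|F\|^2-\langle F,\omega P\omega F\rangle=\D(\omega F)+\langle\omega F,(\omega^{-2}-1)\omega F\rangle\ge c_1\D_e(\omega F)\ge c\lambda\|F\|^2.
\]
Its norm is thus at most $1-c\lambda$, which proves the lemma. \qed

\section{Proof of Theorem \ref{thm2} and of Corollary \ref{cor2}}\label{sec:core}

We assume \eqref{regime}. Then $h=1/(\tau\eta)\to0$, so $a\to0$ and $q\to\infty$. We separate short and long flights. The short ones have a small total effect, and the long ones form trips that converge to a Poisson process.

\subsection{Preliminary estimates}

Fix $0<\eps<\min(1,\eta_*/3)$, and define $b>0$ by $\ell(b)=\eps$. By Lemma \ref{lem:kernel}(a), $\phi(q)\sim2h$. So eventually
\[
b<q,\qquad \tau G(b)\asymp1/\eps,\qquad b^2=\log\tau+O_\eps(1).
\]
If $\alpha<1$, then $c\le\eta\le C\sqrt{\log\tau}$. Since $G(q)=1/(\tau\eta)$, we obtain
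\begin{equation}\label{qb}
q^2=\log\tau+O(\log\log\tau),\qquad q-b\to0\qquad(\alpha<1).
\end{equation}

A flight is \emph{short} if $|x_k|\le b$. We have
\[
m\int_{|x|\le b}\ell^2\phi\,dx\le\frac{Cm}{\tau^2}\int_0^be^{x^2}dx\le\frac{Cm}{\tau^2\,b\,G(b)}\le C\eps.
\]
By Lemma \ref{lem:sums}(b), for every $t>0$,
\begin{equation}\label{short}
\limsup\ \E\max_{j\le tm}\Big|\sum_{k<j}\theta_k\,\ell(x_k)\,n_k\,\one_{|x_k|\le b}\Big|^2\le Ct\eps,
\end{equation}
where $C$ does not depend on $\eps$.

A \emph{trip} is a maximal run of consecutive indices with $|x_k|>b$. We record it as the finite sequence of the labels $\Theta(x_k)$, the directions $n_k$ and the lengths $\theta_k\ell(x_k)\in(0,\infty]$. By reversibility, the intensity of the first state of a trip is
\[
\nu:=m\,\PP\big(|x_0|\le b<|x_1|,\ Z_1\in\cdot\big)=m\,\one_{|x|>b}\,\PP_x(|x'|\le b)\,\phi(x)\,dx\,dn.
\]
Lemma \ref{lem:kernel} gives two bounds:
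\begin{align}
m\,\Pi(b_1<|x|\le q)&\le C\,\frac m{\tau\sqrt{\log\tau}}\,\tau G(b_1)&&(b\le b_1\le q),\label{nucore}\\
m\,\phi(x)\,\PP_x(|x'|\le b)&\le C\,mh\,(1+z)^{-4}&&(z>0).\label{nuwing}
\end{align}
In particular the mass of $\nu$ is bounded, for fixed $\eps$.

\subsection{The law of one trip}

Let $\hat\nu$ be the measure on trips obtained by starting the chain from $\nu$. Let $\hat\nu_\eps$ be the intensity per unit time of the limit model, from which the core trips with $s\ge1/\eps$ are removed. It is a finite measure.

\begin{lemma}\label{lem:trip}
$\hat\nu\to\hat\nu_\eps$ weakly.
\end{lemma}

\begin{proof}
\emph{Trips starting in the core.} If $\alpha=0$, their mass tends to $0$ by \eqref{nucore}. Let $\alpha>0$. Then $\eta\to\infty$, and $a\tau=o(\log\tau)$ by \eqref{atau}.

Suppose that $s=\tau G(x)$ stays in a compact subset of $(0,\infty)$. Then $x^2=\log\tau+O(1)$, and eventually $|x|<q$. By Lemma \ref{lem:kernel}(a) and (b), $\tau\phi(x)=s+o(1)$ and $\PP_x(|\xi|>1)\to0$. The first fact shows that $\tau G(b)\to1/\eps$. The second shows, with \eqref{step}, that $x'/x\to\mu$ in law. Since $b/|x|\to1$, we get $\PP_x(|x'|\le b)\to1$. So with probability tending to one, the trip is a single flight $\theta n/(s+o(1))$.

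We have $|ds|=2|x|s\,dx$, and two values of $x$ correspond to each $s$. The image of $m\phi\,dx$ is therefore
\[
(1+o(1))\,\frac m{\tau|x|}\,ds\longrightarrow\alpha\,ds.
\]
By \eqref{nucore}, the part of the core where $s<s_0$ has mass at most $Cs_0$. This gives the core part of $\hat\nu_\eps$.

\emph{Trips starting in the wings.} If $\alpha=1$, their mass tends to $0$ by \eqref{nuwing}. Let $\alpha<1$, and let $z$ stay in a compact subset of $(0,\infty)$. By Lemma \ref{lem:kernel}(d), $m\phi(x)\to1-\alpha$ and $\ell(x)\to\eta_*$. By the same lemma and \eqref{step}, the law of $(|x'|-q,n')$ converges in total variation, uniformly, to that of one step of the wing walk.

By \eqref{qb} and the bound on the density of $x'$, the probability of landing in $b<|x'|\le q$ tends to $0$. Hence $\PP_x(|x'|\le b)\to\PP(\Delta_*>z)$. Counting both signs of $x$ and using \eqref{nuwing}, we find that the wing part of $\nu$, in the variables $(z,n)$, converges in total variation to $2(1-\alpha)\PP(\Delta_*>z)\,dz\,dn$.

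The wing walk has symmetric increments with a density. It therefore reaches $(-\infty,0)$ after finitely many steps, without hitting $0$. Coupling the two chains step by step gives the convergence of the whole trip.
\end{proof}

\subsection{Poisson convergence of the trips}

Put $f_*(x)=\one_{|x|\le b}\,\PP_x(|x'|>b)$. The next lemma says that a photon rarely starts a new trip just after finishing one.

\begin{lemma}\label{lem:anti}
$m\|f_*\|^2\to0$.
\end{lemma}

\begin{proof}
By reversibility, $m\|f_*\|^2=m\,\E[\one_{|x_0|>b}\,f_*(x_1)]$. Fix $r\in(0,1)$.

We have $\PP_x(b-r<|x'|\le b)\le Cr$ for all $x$, and for $z>0$ this probability is also at most $C(1+z)^{-4}$. By \eqref{nucore}, the event $b-r<|x_1|\le b$ therefore contributes at most
\[
C_\eps r+C\int_0^\infty\min\big(r,(1+z)^{-4}\big)\,dz\le C_\eps\sqrt r.
\]

The event $|x_1|\le b-r$ contributes at most the mass of $\nu$ times $\sup_{|x|\le b-r}f_*$. We show that this supremum tends to $0$. By \eqref{step}, $|x'|\le\sqrt{x^2+w^2}+2|\xi|$. So if $|x|\le b-r$ and $|x'|>b$, then $w^2\ge r(b-r)$ or $|\xi|>r/4$. The first event has vanishing probability. Since $(1+x^2)G(x)$ decreases in $|x|$, Lemma \ref{lem:kernel}(b) bounds the probability of the second by
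\[
\frac{C_r\,a}{(q-r)^2\,G(q-r)}\le C_r\,e^{-rq}\to0.
\]
It remains to let $r\to0$.
\end{proof}

\begin{lemma}\label{lem:poisson}
On bounded time intervals, the point process of the trips, each placed at its first index divided by $m$, converges in law to the Poisson process with intensity $dt\otimes\hat\nu_\eps$. The trips occupy $o(m)$ indices, in probability.
\end{lemma}

\begin{proof}
The last claim follows from $\Pi(|x|>b)\to0$. Let $k_0<k_1<\cdots$ be the indices of the short flights. With high probability $k_0=0$, and $k_{\lfloor tm\rfloor}/m\to t$ locally uniformly in probability. Let $\mathfrak t_i$ be the trip, possibly empty, between $k_i$ and $k_{i+1}$. It is $\mathcal F_{k_{i+1}}$-measurable.

Let $\Psi\ge0$ be a bounded continuous function of a trip, with $\Psi(\emptyset)=0$. By the Markov property, $\E[\Psi(\mathfrak t_i)\mid\mathcal F_{k_i}]=f(Z_{k_i})$ for a function $f$ with $0\le f\le\|\Psi\|_\infty f_*$ and $m\Pi(f)=\hat\nu(\Psi)$. Apply Lemma \ref{lem:sums}(a) with $M=1$. By Lemmas \ref{lem:trip} and \ref{lem:anti}, and since $a\to0$,
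\begin{equation}\label{comp}
\sum_{i\le tm}\E[\Psi(\mathfrak t_i)\mid\mathcal F_{k_i}]\longrightarrow t\,\hat\nu_\eps(\Psi)
\end{equation}
in probability. By monotonicity the convergence is locally uniform in $t$, so the largest term tends to $0$.

We finish as in Durrett and Resnick \cite{DR}. Let $\psi(t,\cdot)$ be a compactly supported step function of $t$, with values among the functions $\Psi$ above. Put $\psi_i=\psi(i/m,\mathfrak t_i)$ and $p_i=\E[1-e^{-\psi_i}\mid\mathcal F_{k_i}]$. Stop the product $\prod_ie^{-\psi_i}/(1-p_i)$ before some $p_i$ exceeds $1/2$ or $\sum p_i$ exceeds a large constant. This gives a bounded martingale with mean one. By \eqref{comp}, the stopping occurs with vanishing probability, and
\[
\prod_i(1-p_i)\to\exp\Big(-\iint(1-e^{-\psi})\,dt\,d\hat\nu_\eps\Big)
\]
in probability. Hence $\E e^{-\sum\psi_i}$ converges to the same limit, which is the Laplace functional of the Poisson process.
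\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm2}}

We first check that the limit model almost surely has the following property.

\begin{itemize}
\item[($*$)] The time $T_*$ is finite. The positions up to the start of the escaping flight stay at a positive distance from $\partial\Omega$. That flight ends outside $\overline\Omega$, or is a half-line that leaves $\overline\Omega$.
\end{itemize}

If $\alpha=0$, there are finitely many flights in bounded time. Each finite flight has an absolutely continuous law given the earlier ones. The first flight of each trip is longer than $2d$ in the direction $e$ with a fixed positive probability. Property $(*)$ follows.

If $\alpha>0$, the path is a Cauchy process until the first wing trip, which is a half-line with uniform direction. Run the Cauchy process until it leaves the ball centred at its current position whose radius is half the distance to $\partial\Omega$, and repeat. By scaling and the existence of a supporting half-space, each such exit lands outside $\overline\Omega$ with conditional probability at least $c$. It lands on $\partial\Omega$ with probability zero, because this requires a jump and the L\'evy measure is absolutely continuous. So only finitely many balls are used, and $(*)$ holds.

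Removing the core trips with $s\ge1/\eps$ changes the limit path on $[0,t]$ by a martingale with variance $\alpha t\int_{1/\eps}^\infty2s^{-2}ds=2\alpha t\eps$. Removing the short flights from the original path has an effect of the same order, by \eqref{short}. For fixed $\eps$, the remaining flights converge in law, with their labels and rescaled indices, by Lemma \ref{lem:poisson}.

By $(*)$, sufficiently small uniform perturbations of the positions do not change the escaping flight. By convexity, its crossing point depends continuously on its starting point, direction and length. This flight is also among those that we keep, with probability tending to one as $\eps\to0$. Letting first $\tau\to\infty$ and then $\eps\to0$, we obtain
\[
(Y,\Theta(X),N/m)\to(Y_*,\Theta_*,T_*)\quad\text{in law}.
\]

Since $\Theta_*\ne0$, a core label corresponds to $X^2=\log\tau+O(1)$ in probability. A wing label occurs in the limit only if $\alpha<1$, and then $|X|=q+O(1)$ with $q^2\sim\log\tau$ by \eqref{qb}. In both cases $X^2/\log\tau\to1$.

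Finally, apply Lemma \ref{lem:tail} with $M=1$. For a fixed $\eps$, we have $m\lambda\ge\eps^2\,\nu(z\le1)$, which has a positive limit by Lemma \ref{lem:trip}. So $N/m$ has uniform exponential tails, and its moments converge. \qed

\subsection{Proof of Corollary \ref{cor2}}

In both cases $\eta\to\infty$, and
\[
\frac m{\tau\sqrt{\log\tau}}=\frac{\eta}{\eta+\sqrt{\log\tau}},\qquad \frac\eta{\sqrt{\log\tau}}=\frac{\pi q^2}{a\tau\sqrt{\log\tau}}.
\]

(i) If $a\tau/q\to0$, then $\log\tau\le Cq^2$, so $\alpha=1$ and there are no wing trips. For the Cauchy process with exponent $|k|$, the mean exit time of the unit ball from its centre is $1$ in dimension one and $1/2$ in dimension three \cite{Getoor}. Dividing by $\pi/4$ gives the two constants.

(ii) If $a\tau/q\to\infty$, then $\log\tau\ge cq^2$, so $\alpha=0$ and $mh\to1$. The photon escapes with the first flight of the first wing trip. These trips occur at rate $\int_0^\infty2\PP(\Delta_*>z)\,dz=\E|\Delta_*|$, which gives both limit laws. Given $\mu$, the variable $\Delta_*$ is Gaussian with variance $1-\mu$. For $\beta=0$ we get $\E|\Delta_*|=4/(3\sqrt\pi)$, and we conclude with $1/h\sim\pi\log(1/a)/a$. \qed

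\begin{remark}
All the results also hold for isotropic emission at the centre of the line, $x_0=0$. Indeed, by reversibility and Lemma \ref{lem:kernel}(b), the law of $Z_1$ is then at most $C\Pi$, and the first flight has length $O(1/\tau)$. The proofs use the stationary start only to bound expectations of nonnegative quantities, while the Markov property, the martingale property and the symmetry $x\mapsto-x$ are unchanged.
\end{remark}

\end{document}
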